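\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\Qb{\overline{\mathbb{Q}}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bz{\mathbf{z}}
\newcommand\bp{\mathbf{p}}
\newcommand\us{\mathbf{s}}
\newcommand\hy{\widehat{\mathbf{y}}}
\newcommand\hl{\widehat{\lambda}}
\newcommand\ho{\widehat{\omega}}
\newcommand\ee{\varepsilon}
\newcommand\FF{\mathcal{F}}
\newcommand\UU{\mathcal{U}}
\newcommand\Pal{\mathrm{Pal}}
\newcommand\Tr{\mathrm{Tr}}
\newcommand\Adj{\mathrm{Adj}}
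\newcommand\Id{\mathrm{Id}}
\newcommand\SL{\mathrm{SL}_2}
\newcommand{\norm}[1]{\|#1\|}

\title[Exponents of approximation beyond the Sturmian case]{Exponents of Diophantine approximation in dimension two beyond the Sturmian case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Po\"els computed the exponents of quadratic approximation of the real numbers $\xi$ for which the approximations to $(\xi,\xi^2)$ follow a Sturmian recurrence. We extend his theorem to a class of non-Sturmian recurrences. It contains every recurrence of Fischler whose parameter $\sigma$ exceeds $1/4$, and the result fails for a recurrence with $\sigma=1/4$. As a consequence, we settle Fischler's question on his exponent $\beta_0$: the identity $\hl_2(\xi)=1/\beta_0(\xi)$ holds whenever $\beta_0(\xi)<9/5$, and it fails for a number with $\beta_0(\xi)=9/5$.
\end{abstract}

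\maketitle

\section{Introduction}

Let $\xi$ be a real number which is neither rational nor quadratic, and put $\Xi=(1,\xi,\xi^2)$. The exponents $\lambda_2(\xi)$, $\omega_2(\xi)$ and $\omega_2^*(\xi)$ measure, respectively, simultaneous rational approximation to $\xi$ and $\xi^2$, small values of quadratic integer polynomials at $\xi$, and approximation to $\xi$ by algebraic numbers of degree at most $2$. Their uniform versions are $\hl_2(\xi)$, $\ho_2(\xi)$ and $\ho_2^*(\xi)$; all definitions are in Section~\ref{s:not}. Davenport and Schmidt \cite{DS} proved that $\hl_2(\xi)\le 1/\gamma$, where $\gamma=(1+\sqrt5)/2$, and Roy \cite{R1} showed that this bound is attained. Further numbers with $\hl_2(\xi)>1/2$ were studied by Bugeaud and Laurent \cite{BL}, Roy \cite{R2} and Po\"els \cite{P1,P3}. In all these examples the good approximations to $\Xi$ obey the same recurrence as the palindromic prefixes of a characteristic Sturmian word.

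Fischler \cite{F1,F2} considered a much larger family of recurrences. Let $\psi$ be an integer valued function such that $1\le i-\psi(i)\le c$ for all $i\ge1$ and some constant $c$. Let $t_0<t_1<\cdots$ be the indices $i$ with $\psi(i)\le i-2$. We write $\psi\in\FF$ if there are infinitely many of them and if
\[
\psi(t_k)<t_{k-1}\quad\text{and}\quad\psi(t_k)\ne\psi(t_{k-1})
\]
for all large $k$. We identify $(x_0,x_1,x_2)$ with the matrix $\left(\begin{smallmatrix}x_0&x_1\\x_1&x_2\end{smallmatrix}\right)$. A \emph{$\psi$-sequence} is a sequence $(\by_i)$ of primitive points of $\bZ^3$ such that, for large $i$, the matrix $\by_i$ is invertible and $\by_{i+1}$ is proportional to $\by_i\by_{\psi(i)}^{-1}\by_i$. These sequences govern Fischler's exponent $\beta_0$, by the following result \cite[Theorem 4.1 and \S3.1]{F2}.

\begin{theorem}[Fischler, 2007]\label{t:F}
Let $\xi$ be neither rational nor quadratic.
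\begin{enumerate}
\item[(a)] If $\beta_0(\xi)<2$, there are $\psi\in\FF$ and a $\psi$-sequence $(\by_i)$ such that $\norm{\by_i\wedge\Xi}=\norm{\by_i}^{-1+o(1)}$ and
\[
\liminf\frac{\log\norm{\by_{i+1}}}{\log\norm{\by_i}}>1,\qquad
\limsup\frac{\log\norm{\by_{i+1}}}{\log\norm{\by_i}}=\beta_0(\xi).
\]
\item[(b)] Let $(\by_i)$ be primitive points with positive increasing first coordinates and $\norm{\by_i\wedge\Xi}=\norm{\by_i}^{-1+o(1)}$. Suppose that $\by_{i+1}$ is proportional to $\by_i\Adj(\by_{i-1})\by_i$ whenever $i$ is large and $\by_{i-1},\by_i,\by_{i+1}$ are linearly dependent. If $\limsup\log\norm{\by_{i+1}}/\log\norm{\by_i}$ is less than $2$, then it equals $\beta_0(\xi)$.
\end{enumerate}
\end{theorem}

Given $\psi\in\FF$, choose an increasing sequence $(n_i)$ with $n_{i+1}=2n_i-n_{\psi(i)}$ for large $i$, and set
\begin{equation}\label{e:sigma}
e_i=n_{i+1}-n_i,\qquad \sigma=\sigma(\psi)=\liminf\frac{n_{\psi(i)}}{e_i},\qquad \theta=\theta(\psi)=\liminf\frac{e_i}{n_i}.
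\end{equation}
We shall see that $\sigma$ and $\theta$ depend only on $\psi$, and that $0<\sigma\le\theta$.

\begin{definition}\label{d:pal}
Let $\psi\in\FF$. We denote by $\Pal(\psi)$ the set of real numbers $\xi$, neither rational nor quadratic, for which some $\psi$-sequence $(\by_i)$ converges projectively to $\Xi$ and satisfies
\[
\log\norm{\by_i}\gg n_i\quad\text{and}\quad|\det\by_i|\le\norm{\by_i}^{\sigma/(1+\sigma)+o(1)}.
\]
\end{definition}

The Sturmian functions $\psi_\us$ of \cite{P3} are those with $\psi(t_k)=t_{k-1}-1$, where $\us=(t_k-t_{k-1})_k$. For bounded $\us$, the set $\Pal(\psi_\us)$ is the set $\mathrm{Sturm}(\us)$ of Po\"els, by \cite[Definition 1.9 and Theorem 4.11]{P3}. In Definition~\ref{d:tame} we introduce the larger class of \emph{tame} functions, together with an explicit combinatorial constant $\rho(\psi)$. Our main result is the following.

\begin{theorem}\label{t:main}
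Let $\psi\in\FF$ be tame. This is the case if $\psi$ is Sturmian, and also whenever $\sigma(\psi)>1/4$. There is a function $\delta:\Pal(\psi)\to[0,\sigma/(1+\sigma)]$ with dense image such that each $\xi\in\Pal(\psi)$ satisfies, with $\delta=\delta(\xi)$ and $\rho=\rho(\psi)$,
\begin{gather*}
\ho_2(\xi)=\ho_2^*(\xi)=1+(1-\delta)(1+\sigma),\qquad
\hl_2(\xi)=\frac{(1-\delta)(1+\sigma)}{1+(1-\delta)(1+\sigma)},\\
\omega_2(\xi)=\omega_2^*(\xi)=(2-\delta)\rho-1,\qquad
1-\delta\le\lambda_2(\xi)\le\max\Big(1-\delta,\frac1{1-\delta+\theta}\Big).
\end{gather*}
If $\delta\le h(\theta):=1+\theta/2-\sqrt{1+\theta^2/4}$, then $\lambda_2(\xi)=1-\delta$. If $\delta<h(\theta)$, then moreover $\hl_{\min}(\xi)=(1-\delta)(1+\sigma)/(2+\sigma)$.
\end{theorem}

Here $\delta(\xi)=\lim\log|\det\by_i|/\log\norm{\by_i}$. For Sturmian $\psi$ we have $\theta=\sigma$ and $\rho=1+1/\sigma$, and we recover the main theorem of Po\"els \cite[Theorem 1.3]{P3} for bounded $\us$.

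Fischler \cite{F2} asked whether $\beta_0(\xi)<2$ implies $\hl_2(\xi)=1/\beta_0(\xi)$. Po\"els \cite[Theorem 1.8]{P3} obtained this identity for $\beta_0(\xi)<\sqrt3$, the range in which $\psi$ has to be Sturmian. We show that the answer is negative, and we find the exact threshold.

\begin{theorem}\label{t:beta}
Let $\xi$ be neither rational nor quadratic. If $\beta_0(\xi)<9/5$, then
\[
\hl_2(\xi)=\hl_{\min}(\xi)=1/\beta_0(\xi).
\]
On the other hand, there is a real number $\xi$, neither rational nor quadratic, with
\[
\beta_0(\xi)=\frac95\quad\text{and}\quad\hl_2(\xi)\ge\frac{59+\sqrt5}{110}>\frac59 .
\]
\end{theorem}

The second number lies in $\Pal(\psi)$ for a function with $\sigma(\psi)=1/4$, and has $\delta=0$. So the condition $\sigma(\psi)>1/4$ in Theorem~\ref{t:main} cannot be relaxed.

The main difficulty is to control the content of $\by_i\wedge\by_{i+1}$. In the Sturmian case the determinant of three consecutive independent points is constant after normalization, and this bounds the content. For a general $\psi$ this determinant is large, and the content can be large as well. That is the source of our counterexample. For tame functions we rule this out with an auxiliary polynomial in the traces of much earlier terms of the sequence. Pulling a subvariety back by a high iterate in order to bound a greatest common divisor is an idea from arithmetic dynamics; see Matsuzawa \cite{M}, who treats generic orbits of a single map. Here the maps vary and the orbit is not known to be generic, so we also need a zero estimate (Lemma~\ref{l:zero}).

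\begin{remarks}
The function with $\psi(i)=i-4$ for even $i$ and $\psi(i)=i-1$ for odd $i$ is tame. It corresponds to the recurrence $w_{k+1}=w_k^2w_{k-1}^2$, and has $\sigma=2/\sqrt3-1$, $\theta=2\sqrt3-3$ and $\rho=2+2/\sqrt3$. Since $\sigma/(1+\sigma)<h(\theta)$, all seven exponents are determined on the whole of $\Pal(\psi)$.

In general, as in \cite{P3}, we do not determine $\lambda_2(\xi)$ when $\delta>h(\theta)$. We also add nothing for unbounded $\us$, a case which is fully treated in \cite{P3}.
\end{remarks}

Section~\ref{s:not} fixes the notation. Section~\ref{s:comb} contains the combinatorics, and Section~\ref{s:est} the estimates for norms and contents. The exponents are computed in Section~\ref{s:app}, which ends with the proofs of Theorems~\ref{t:main} and~\ref{t:beta}.

\section{Notation}\label{s:not}

The norm of a point, a matrix or a polynomial is the largest absolute value of its coefficients. We also identify $(x_0,x_1,x_2)$ with $P=x_0+x_1T+x_2T^2$, so that $P\cdot\Xi=P(\xi)$. Put $L(\bx)=\norm{\bx\wedge\Xi}$. We use freely the elementary estimates
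\begin{gather*}
|\det\bx|\ll\norm\bx L(\bx),\qquad |P\cdot\bx-x_0P(\xi)|\ll\norm PL(\bx),\\
\norm{\bx\wedge\bx'}\ll\norm\bx L(\bx')+\norm{\bx'}L(\bx).
\end{gather*}

Consider the three systems
\begin{gather*}
\norm\bx\le X,\ \ L(\bx)\le X^{-\nu};\qquad\quad \norm P\le X,\ \ |P(\xi)|\le X^{-\nu};\\
H(\zeta)\le X,\ \ H(\zeta)|\xi-\zeta|\le X^{-\nu}.
\end{gather*}
The unknowns are $\bx,P\in\bZ^3\setminus\{0\}$ and an algebraic number $\zeta$ of degree at most $2$, with naive height $H(\zeta)$. The exponents $\lambda_2,\omega_2,\omega_2^*$ are the suprema of the $\nu$ for which the respective system is solvable for arbitrarily large $X$. Requiring solvability for all large $X$ gives $\hl_2,\ho_2,\ho_2^*$. We have
\begin{equation}\label{e:class}
\omega_2^*\le\omega_2,\qquad\ho_2^*\le\ho_2,\qquad\hl_2=1-1/\ho_2,
\end{equation}
see \cite{BL} for the inequalities and Jarn\'ik \cite{J} for the identity. Adding the condition $L(\bx)\le\norm\bx^{-\mu}$ to the definition of $\hl_2$ gives an exponent $\hl_{(\mu)}$. Its limit as $\mu\to\lambda_2^-$ is $\hl_{\min}$, see \cite{P2}. If $\lambda_2\ge1$, then $\beta_0$ is the limit of $1/\hl_{(\mu)}$ as $\mu\to1^-$; otherwise $\beta_0=\infty$.

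From now on $\psi\in\FF$, and \emph{statements involving an index $i$ or $k$ are meant for its large values}. We write $a\approx b$ for $a=b+o(n_i)$, and $a\lesssim b$ for $a\le b+o(n_i)$. Put $s_k=t_k-t_{k-1}$ and $E_k=e_{t_k}$. Then $s_k<c$, and $e_i=E_k$ for $t_k\le i<t_{k+1}$.

\begin{definition}\label{d:tame}
We define two types of indices $k$, and integers $k^-$ and $m_k$.
\begin{enumerate}
\item[(a)] $k$ has type (a) if $\psi(t_k)\ge t_{k-2}$. Then $k^-=k-1$ and $m_k=t_{k-1}-\psi(t_k)$.
\item[(b)] $k$ has type (b) if $k-1$ has type (a), $s_{k-1}=1$ and $t_{k-3}\le\psi(t_k)<t_{k-2}$. Then $k^-=k-2$ and $m_k=|\psi(t_k)-\psi(t_{k-1})|$.
\end{enumerate}
We call $\psi$ \emph{tame} if each large $k$ has one of these types. We then choose $(d_k)$ with $d_k=d_{k^-}+(m_k-1)E_{k^--1}$ for large $k$, and set
\[
\rho(\psi)=\limsup_{k\to\infty}\frac{n_{t_k+1}+E_{k-1}-d_k}{2E_{k-1}}.
\]
\end{definition}

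In both cases $1\le m_k\le s_{k^-}$. We say that $k$ is \emph{regular} if $k+1$ has type (a). If $\psi$ is tame, then one of any two consecutive indices is regular, and $k^-$ is the largest regular index below $k$. In the Sturmian case every $k$ has type (a), with $m_k=1$ and $n_{t_k}=E_k+E_{k-1}+O(1)$. This gives the values of $\theta$ and $\rho$ stated in the introduction.

Finally, following \cite{P3}, we put $U\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)=(-c,a-d,b)$.

\section{Combinatorics of palindromic sequences of matrices}\label{s:comb}

\subsection{Tame functions}
We have
\begin{equation}\label{e:e}
e_i=n_i-n_{\psi(i)}=e_{i-1}+\dots+e_{\psi(i)}.
\end{equation}
Hence $e_{i-1}\le e_i\le ce_{i-1}$, and
\begin{equation}\label{e:E}
E_k\ge s_kE_{k-1}+E_{k-2}\ge(1+c^{-2})s_kE_{k-1}.
\end{equation}
So $e_i$ grows geometrically, $n_i\asymp e_i\asymp n_{\psi(i)}$, and $\sigma>0$.

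\begin{lemma}\label{l:av}
If $0\le f_i\le f_{i-1}+\dots+f_{\psi(i)}$ for large $i$, then $f_i/e_i$ has a finite limit.
\end{lemma}

\begin{proof}
By \eqref{e:e}, the number $x_i=f_i/e_i$ is at most a weighted mean of $x_{\psi(i)},\dots,x_{i-1}$ in which $x_{i-1}$ has weight at least $1/c$. So $\max(x_{i-c+1},\dots,x_i)$ decreases to a limit $M$. Given $\ee>0$, the numbers $x_i'=M+\ee-x_i$ are eventually non-negative and satisfy $x'_i\ge x'_{i-1}/c$. Among any $c$ consecutive ones, one is at most $\ee$. Thus $0\le x_i'\le c^c\ee$ for large $i$.
\end{proof}

In particular, any two choices of $(n_i)$ are asymptotically proportional (compare \cite[Proposition 6.2]{F1}). So $\sigma$, $\theta$ and $\rho$ depend only on $\psi$.

Since $\psi(t_k)<t_{k-1}$, we have $E_k-n_{t_k-1}\ge E_{k-1}-n_{t_{k-1}-1}$. After subtracting a constant from $(n_i)$, we may therefore assume that
\begin{equation}\label{e:F}
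E_k\ge n_{t_k-1},\quad\text{that is,}\quad n_{t_k+1}\ge n_{t_k}+n_{t_k-1}.
\end{equation}
By \eqref{e:sigma} and \eqref{e:e},
\begin{equation}\label{e:lim}
\liminf\frac{n_i}{e_i}=1+\sigma,\quad\liminf\frac{n_{\psi(i)}}{n_i}=\frac\sigma{1+\sigma},\quad
\beta:=\limsup\frac{n_{i+1}}{n_i}=\frac{2+\sigma}{1+\sigma}.
\end{equation}
Inequality \eqref{e:F} gives $\beta\ge1+1/\beta$. For $t_{k-1}\le i<t_k$, it also gives $e_i/n_{i+1}\ge n_{\psi(t_k)}/n_{t_k}$. Consequently
\begin{equation}\label{e:ineq}
\frac\sigma{1+\sigma}\le2-\gamma<0.39\quad\text{and}\quad\frac\sigma{1+\sigma}\le\frac\theta{1+\theta}=\liminf\frac{e_i}{n_{i+1}}.
\end{equation}

\begin{proposition}\label{p:tame}
If $\sigma(\psi)>1/4$, then $\psi$ is tame.
\end{proposition}

\begin{proof}
By \eqref{e:lim} we have $n_i<5n_{\psi(i)}$. Let $k$ be a large index which is not of type (a). Write $t=t_{k-1}$, $t'=t_{k-2}$, $t''=t_{k-3}$, and $A=n_{t'}$, $B=n_{t'-1}$, $C=n_{t''-1}$. Then
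\begin{equation}\label{e:5B}
n_{t+1}\le n_{t_k}<5n_{\psi(t_k)}\le5B.
\end{equation}
If $t\ge t'+2$, then \eqref{e:F} gives $n_{t-1}\ge A+B$ and $n_t\ge A+2B$, hence $n_{t+1}\ge2A+3B>5B$. So $t=t'+1$, and $n_{t+1}\ge2A+B$. As $B>C$ and $A\ge n_{t''+1}>2C$, we get $n_{t_k}>5C$. Therefore $\psi(t_k)\ge t''$. In particular, $k$ has type (b) if $k-1$ has type (a).

Suppose that $k-2$ has type (a) but that $k-1$ and $k$ do not. By the above, $t'=t''+1$ and $B=n_{t''}$. Moreover $\psi(t)$ and $\psi(t')$ are distinct elements of $[t_{k-4},t'')$. Hence $t''-1>t_{k-4}$, so that $n_{t''-2}=2C-B$. We obtain
\[
n_{t+1}=4A-2n_{\psi(t')}-n_{\psi(t)}\ge4(B+C)-2C-(2C-B)=5B,
\]
which contradicts \eqref{e:5B}.

Thus $\psi$ is tame if infinitely many indices have type (a). Otherwise the first paragraph shows that $\psi(i)=i-3$ for large $i$. Then $e_i=e_{i-1}+e_{i-2}+e_{i-3}$ and $n_i/n_{i-3}\to(1.83\ldots)^3>5$, which is impossible.
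\end{proof}

\subsection{Trace maps}\label{s:trace}
Let $(\by_i)$ be a $\psi$-sequence. Divide $c+1$ consecutive late terms by square roots of their determinants, and continue with the exact recurrence $\hy_{i+1}=\hy_i\hy_{\psi(i)}^{-1}\hy_i$. This gives matrices $\hy_i\in\SL(K)$ proportional to $\by_i$, where $K\subset\mathbb C$ is a number field. They are all integral outside a fixed finite set of places. Put
\[
u_i=\hy_{i+1}\hy_i^{-1}=\hy_i\hy_{\psi(i)}^{-1},\qquad w_k=u_{t_k},\qquad G_k=(w_k,w_{k-1}).
\]
Then $u_i=w_k$ for $t_k\le i<t_{k+1}$. Telescoping, the Cayley--Hamilton theorem and a direct computation give respectively
\begin{equation}\label{e:u}
u_i=u_{i-1}\cdots u_{\psi(i)},\qquad\hy_{i+1}=\Tr(u_i)\hy_i-\hy_{\psi(i)},\qquad U(u_i)=\hy_i\wedge\hy_{i+1}.
\end{equation}

We use the classical trace coordinates of Fricke and Vogt, see \cite{G}. For $A,B\in\SL$ put $\chi(A,B)=(\Tr A,\Tr B,\Tr AB)$, and let
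\[
\kappa=x^2+y^2+z^2-xyz-4,\qquad\text{so that}\qquad\kappa(\chi(A,B))=-\det(AB-BA).
\]
Over an algebraically closed field of characteristic $0$, the point $(x,y,z)$ is the image under $\chi$ of the pair
\begin{equation}\label{e:std}
\begin{pmatrix}x&-1\\1&0\end{pmatrix},\quad\begin{pmatrix}0&\tau\\-\tau^{-1}&y\end{pmatrix},\qquad\text{where }\tau+\tau^{-1}=z.
\end{equation}
If $\kappa\neq0$, every pair with the same image is conjugate to this one.

Put $\bp_k=\chi(G_k)$ and $\kappa_k=\kappa(\bp_k)$. The bilinear form $\Tr(\by\Adj\by')$ has determinant $2$. Its Gram determinant at $\hy_{t_k-1},\hy_{t_k},\hy_{t_k+1}$ is $-2\kappa_k$. Hence
\begin{equation}\label{e:gram}
\det(\hy_{t_k-1},\hy_{t_k},\hy_{t_k+1})^2=-\kappa_k.
\end{equation}

A \emph{move} replaces a pair $(A,B)$ by one of
\[
(B,A),\qquad(AB,B),\qquad(BA,B),\qquad(A^m,B)\quad(m\ge1).
\]
The first three induce polynomial automorphisms of $\mathbb A^3$ which preserve $\kappa$. For the last one, the \emph{power move}, write $x=\Tr A$ and
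\[
A^m=S_m(x)A-S_{m-1}(x)\Id,\qquad\Tr A^m=T_m(x).
\]
Here $S_m$ and $T_m$ are the monic Chebyshev polynomials of degrees $m-1$ and $m$. The roots of $S_m$ lie in $(-2,2)$. The induced map is
\begin{equation}\label{e:pow}
(x,y,z)\longmapsto\big(T_m(x),\ y,\ S_m(x)z-S_{m-1}(x)y\big).
\end{equation}
It multiplies $\kappa$ by $S_m(x)^2$, and its Jacobian is $mS_m(x)^2$. We call the components of $S_m(x)=0$ the \emph{exceptional planes}; on them $A^m=\pm\Id$. Away from these planes the map is \'etale and at most $m$-to-one.

\begin{lemma}\label{l:moves}
Let $\psi$ be tame. Then $G_k$ is obtained from $G_{k^-}$ by boundedly many moves. Exactly one of them is a power move $(A,B)\mapsto(A^m,B)$, with $A=w_{k^--1}$ and $m=m_k$. Both members of $G_k$ are positive words in $A^m$ and $B$ which contain $B$. In particular,
\begin{equation}\label{e:kappa}
\kappa_k=S_{m_k}(\Tr w_{k^--1})^2\kappa_{k^-}.
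\end{equation}
\end{lemma}

\begin{proof}
Write $G_{k^-}=(W,A)$ and use \eqref{e:u}. In type (a) we have $G_k=(W^{s_k}A^{m_k},W)$, and we take $B=W$. In type (b) we have
\[
w_{k-1}=WA^a,\qquad w_k=w_{k-1}^{s_k}WA^b,
\]
with $a=t_{k-2}-\psi(t_{k-1})$ and $b=t_{k-2}-\psi(t_k)$. Take $B=WA^{\min(a,b)}$, and pass successively to $(A,B)$, $(A^{m_k},B)$ and $(BA^{m_k},B)$. Up to order, the last pair is $(WA^b,w_{k-1})$. From it we reach $G_k$.
\end{proof}

\section{Estimates for palindromic sequences of matrices}\label{s:est}

We keep the notation of \S\ref{s:trace}. For a place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value of $\bQ$ below $v$. Sums over $v$ are weighted by $[K_v:\bQ_v]/[K:\bQ]$. They are thus unchanged when $K$ is enlarged, and the product formula holds. The place given by $K\subset\mathbb C$ is denoted by $\infty$.

\subsection{Estimates for the norms}
The second half of the next proof is a simple form of the avalanche principle of Goldstein and Schlag \cite{GS}.

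\begin{proposition}\label{p:growth}
For each place $v$ there is $\mu_v\ge0$ such that $\log\norm{u_i}_v\approx\mu_ve_i$ and $\log\norm{\hy_i}_v\approx\mu_vn_i$. For all but finitely many $v$, these norms are all equal to $1$.
\end{proposition}

\begin{proof}
The last assertion is clear. We omit the subscript $v$. Lemma~\ref{l:av} with $f_i=\log(2\norm{u_i})$ gives the first estimate. By summation, $\log\norm{\hy_i}\lesssim\mu n_i$. This suffices if $\mu=0$, since $\det\hy_i=1$.

Let $\mu>0$, and let $t$ be the first $t_k$ larger than $i$. As $\psi(t)\le i-1$, the product $u_iu_{i-1}$ occurs in $u_t=u_{t-1}\cdots u_{\psi(t)}$. Comparing norms gives $\log\norm{u_iu_{i-1}}\gtrsim\mu(e_i+e_{i-1})$.

If $A,B,C$ are $2\times2$ matrices and $\det B=1$, then $(AB)_{pq}(BC)_{rs}-(ABC)_{ps}B_{rq}$ is, up to sign, an entry of $A$ times an entry of $C$. Thus
\[
\norm{AB}\norm{BC}\le\norm{ABC}\norm B+\norm A\norm C.
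\]
Fix a large $j$, and put $\Pi_i=\hy_i\hy_j^{-1}$ and $r_i=\norm{\Pi_{i+1}}/\norm{\Pi_i}$. Then $r_j\ge1$. If $r_{i-1}\ge1$, the choice $(A,B,C)=(u_i,u_{i-1},\Pi_{i-1})$ gives
\[
r_i\ge\frac{\norm{u_iu_{i-1}}-\norm{u_i}}{\norm{u_{i-1}}}\ge\exp(\mu e_i+o(n_i))\ge1.
\]
By induction this holds for all $i>j$. Hence $\log\norm{\hy_i}\gtrsim\mu n_i$.
\end{proof}

Since $\Tr(u_i)^2-4$ is the discriminant of the polynomial $U(u_i)$, we also have
\begin{equation}\label{e:U}
\norm{U(u_i)}_v\asymp\norm{u_i}_v\qquad\text{if }\mu_v>0.
\end{equation}

By the product formula, $\log\norm{\by_i}=\sum_v\log\norm{\hy_i}_v$. Suppose from now on that $\log\norm{\by_i}\gg n_i$, and rescale $(n_i)$ so that $\sum_v\mu_v=1$. With $\delta=2-2\mu_\infty$, we obtain
\begin{equation}\label{e:delta}
\log\norm{\by_i}\approx n_i,\qquad\log|\det\by_i|\approx\delta n_i.
\end{equation}
Given $\xi$, write $\hy_i=(y_0,y_1,y_2)$ and set
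\[
\alpha_i=y_0,\qquad\alpha_i'=y_1-\xi y_0,\qquad\alpha_i''=y_2-2\xi y_1+\xi^2y_0.
\]
Then $L(\hy_i)\asymp\max(|\alpha_i'|,|\alpha_i''|)$ and $\alpha_i\alpha_i''-\alpha_i'^2=1$. Moreover
\begin{gather}
\Tr(\hy_i\hy_j^{-1})=\alpha_i\alpha_j''-2\alpha_i'\alpha_j'+\alpha_i''\alpha_j,\label{e:tr}\\
P\cdot\hy_i=\alpha_iP(\xi)+\alpha_i'P'(\xi)+\alpha_i''P''/2.\label{e:taylor}
\end{gather}

\begin{corollary}\label{c:real}
If $\delta<2$, then $(\by_i)$ converges projectively to a matrix of rank one. If this limit is $\Xi$, then, with $L_i=L(\by_i)$,
\begin{gather*}
\log|\alpha_i|\approx-\log|\alpha_i''|\approx\mu_\infty n_i,\qquad\log|\alpha_i'|\lesssim-\mu_\infty n_i,\\
\log L_i\approx-(1-\delta)n_i,\quad\log\norm{\by_i\wedge\by_{i+1}}\approx e_i+\delta n_i,\quad\log|\Tr u_i|\approx\mu_\infty e_i.
\end{gather*}
\end{corollary}

\begin{proof}
By \eqref{e:u} and \eqref{e:U},
\[
\log\frac{\norm{\by_i\wedge\by_{i+1}}}{\norm{\by_i}\norm{\by_{i+1}}}\approx\mu_\infty(e_i-n_i-n_{i+1})=-2\mu_\infty n_i.
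\]
This gives the estimate for the wedge product. Summing these projective distances gives the convergence, and $\log L(\hy_i)\lesssim-\mu_\infty n_i$. The limit is singular because $\det\hy_i=1$ and $\norm{\hy_i}\to\infty$. Now $|\alpha_i|\asymp\norm{\hy_i}$ and $\alpha_i\alpha_i''\to1$. Also $\Tr u_i\sim\alpha_{i+1}/\alpha_i$ by \eqref{e:tr}. The other estimates follow.
\end{proof}

\subsection{Estimates for the contents}
In this subsection $\psi$ is tame, $\xi\in\Pal(\psi)$, and $(\by_i)$ is as in Definition~\ref{d:pal}. Let $\bz_i$ be a primitive point proportional to $\by_i\wedge\by_{i+1}$. Up to sign, it is constant for $t_k\le i<t_{k+1}$.

Since $|\Tr w_k|\to\infty$, formula \eqref{e:kappa} shows that the $\kappa_k$ with $k$ large are either all zero or all non-zero. In the first case, \eqref{e:u} and \eqref{e:gram} would put all late $\by_i$, and hence $\Xi$, in one rational plane. So they are non-zero, and \eqref{e:kappa} gives
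\begin{equation}\label{e:dk}
\log|\kappa_k|=2\mu_\infty d_k+o(E_k).
\end{equation}

The following theorem is the central step of the paper.

\begin{theorem}\label{t:cont}
We have $\log\norm{\bz_i}\approx e_i$.
\end{theorem}

We begin with some reductions. Let $\sum'$ denote summation over the places with $\mu_v=0$, and put
\[
g_k=-\sum\nolimits'\log\norm{U(w_k)}_v.
\]
We have $\log\norm{\bz_{t_k}}=\sum_v\log\norm{U(w_k)}_v=E_k-g_k+o(E_k)$ by \eqref{e:U}. Moreover
\begin{equation}\label{e:small}
\sum\nolimits'\log\max(1,\norm{w_k}_v)=o(E_k).
\end{equation}
Thus $g_k\ge o(E_k)$, and we have to show that $g_k\le o(E_k)$.

The numbers $\Tr(w_k)^2-4$, $\kappa_k$ and $\kappa_{k+1}$ are quadratic forms in the coordinates of $U(w_k)$, whose coefficients are fixed integer polynomials in the entries of $w_{k\pm1}$. By \eqref{e:kappa}, along the regular indices $\kappa_k$ is eventually constant or tends to infinity. In the first case, one of $\kappa_k,\kappa_{k+1}$ is a fixed non-zero number $\kappa_*$. Then
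\[
\sum\nolimits'\log|\kappa_*|_v\le-2g_k+o(E_k),
\]
and we are done. So we assume that
\begin{equation}\label{e:inf}
|\kappa_k|\to\infty\quad\text{along the regular indices.}
\end{equation}

Let $\UU$ be a non-principal ultrafilter on the set of indices $k$. It suffices to show that $\lim_\UU g_k/E_k\le0$. Put $k_0=k$ and $k_{N+1}=k_N^-$. For fixed $N$, the list of moves leading from $G_{k_N}$ to $G_k$ is the same for $\UU$-almost all $k$. So there are polynomial maps $f_{M,N}:\mathbb A^3\to\mathbb A^3$, for $M\le N$, such that
\[
f_{M,N}(\bp_{k_N})=\bp_{k_M}\qquad\text{for almost all }k.
\]
Put $(\ell_N,\ell_N')=\lim_\UU(E_{k_N},E_{k_N-1})/E_k$. Then $\ell_N\asymp\ell_N'$. In the rest of this subsection, constants implied by $\ll$ and $\asymp$ do not depend on $N$.

Let $\mathsf A_N$ be the matrix which counts the letters in the two members of $G_k$, written as words in $G_{k_N}$. Let $D_N=|\det\mathsf A_N|=m_{k_0}\cdots m_{k_{N-1}}$. By \eqref{e:e}, the matrix $\mathsf A_N$ maps $(\ell_N,\ell_N')$ to $(\ell_0,\ell_0')$. Together with \eqref{e:E} and $m_k\le s_{k^-}$, this gives
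\begin{equation}\label{e:pisot}
\norm{\mathsf A_N}\ll\ell_N^{-1}\quad\text{and}\quad D_N\ell_N\to0\quad(N\to\infty).
\end{equation}
The group $\Lambda_N=\bZ\ell_N+\bZ\ell_N'$ lies between $\Lambda_0$ and $D_N^{-1}\Lambda_0$. By \eqref{e:pisot}, $\Lambda_0$ cannot be cyclic. Hence each $\Lambda_N$ has rank $2$, and $[\Lambda_N:\Lambda_0]=D_N$.

Consider the polynomials $Q=(x^2-4)\circ f_{0,N}$ and $R=\kappa\circ f_{0,N}$, and the ideal $I_N=(Q,R)$ of $\Qb[x,y,z]$.

\begin{lemma}\label{l:deg}
The polynomials $Q$ and $R$ are coprime. The general fibre of $(Q,R):\mathbb A^3\to\mathbb A^2$ is a curve of degree $\Delta_N\ll D_N/\ell_N$.
\end{lemma}

\begin{proof}
A surface on which $Q$ and $R$ vanish would be mapped by $f_{0,N}$ into the curve $x^2-4=\kappa=0$. So some power move would contract it. Just before this move, its image would be dense in an exceptional plane. There $A^m=\pm\Id$ and $\Tr B$ is arbitrary. By Lemma~\ref{l:moves}, the first member of the final pair is then $\pm B^j$ with $j\ge1$. Its trace is not constant, a contradiction.

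A general fibre of $(x^2-4,\kappa)$ consists of two conics on which $\kappa\ne0$. Let $\mathcal C$ be one of them. The exceptional planes are mapped into $\kappa=0$. So the components $\mathcal C'$ of $f_{0,N}^{-1}(\mathcal C)$ are curves covering $\mathcal C$, and the sum of the degrees $[\mathcal C':\mathcal C]$ is at most $D_N$.

Let $\Omega$ be an algebraic closure of the function field of $\mathcal C$. For $A\in\SL(\Omega)$, let $\mathsf h(A)$ be the absolute logarithmic height of $A$ as a point of $\mathbb P^3(\Omega)$. Then $\mathsf h(A^{-1})=\mathsf h(A)$ and $\mathsf h(AB)\le\mathsf h(A)+\mathsf h(B)$. We claim that
\begin{equation}\label{e:root}
\mathsf h(A)\le\mathsf h(A^m)\qquad\text{if }S_m(x)\ne0,\ x=\Tr A.
\end{equation}
Indeed, $A$ is then proportional to $A^m+S_{m-1}(x)\Id$. At each place of $\Omega$ we have $|S_{m-1}(x)|\le\max(1,|x|)^m=\max(1,|T_m(x)|)\le\norm{A^m}$.

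Write the generic point of $\mathcal C'$ as $\chi(A,B)$ with $A,B\in\SL(\Omega)$, and apply our moves to $(A,B)$. After conjugation, the final pair is the pair \eqref{e:std} attached to the generic point of $\mathcal C$. Its heights are bounded by an absolute constant.

Attach to the successive moves the matrices $\mathsf M_1,\dots,\mathsf M_r$, where $\mathsf M_j$ is $\mathsf J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for an exchange, $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ for a multiplication, and $\Id$ for a power move. By \eqref{e:root} and the two preceding properties, the column of heights before the $j$-th move is at most $\mathsf M_j$ times the column after it. Thus $\mathsf h(A)+\mathsf h(B)\ll\norm{\mathsf M_1\cdots\mathsf M_r}$. The transpose of $\mathsf M_j$ is $\mathsf J\mathsf M_j\mathsf J$, so
\[
\norm{\mathsf M_1\cdots\mathsf M_r}=\norm{\mathsf M_r\cdots\mathsf M_1}\le\norm{\mathsf A_N}\ll\ell_N^{-1}.
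\]
At each place, $1$ and the coordinates of $\chi(A,B)$ are bounded by $\norm A\norm B$. Hence $\deg\mathcal C'\le[\mathcal C':\mathcal C](\mathsf h(A)+\mathsf h(B))$. We conclude by summing over $\mathcal C'$.
\end{proof}

\begin{lemma}\label{l:aux}
Let $d$ be an integer with $d>\sqrt{6\Delta_N}$. For some even $q\ge2$, the ideal $I_N^q$ contains a non-zero polynomial of degree at most $2qd$.
\end{lemma}

\begin{proof}
We use Siu's criterion \cite[Theorem 2.2.15]{L}: if $D$ and $D'$ are nef divisors on a projective threefold and $D^3>3D^2D'$, then $D-D'$ is big.

Take a birational morphism $\pi:V\to\mathbb P^3$, with $V$ smooth and projective, such that $\varphi=(1:Q:R)$ and $(Q:R)$ are morphisms on $V$. Let $H$, $\Theta$ and $M$ be the pull-backs of the hyperplane classes under $\pi$, $\varphi$ and $(Q:R)$. They are nef, $M^2=0$, and $H\Theta^2=\Delta_N$.

The map $\varphi$ factors through the blow-up of $(1:0:0)$. So $\Theta=M+Z$, where $Z$ is the effective divisor $\varphi^{-1}(1:0:0)$, and $\Theta Z=0$. Over $\mathbb A^3$, the ideal of $Z$ is generated by $Q$ and $R$. These are coprime, and $Q$ has a pole along the plane at infinity. Hence $\dim\pi(Z)\le1$ and $H^2Z=0$. It follows that
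\[
(dH+M)^3-3(dH+M)^2\Theta=d^3-6d\Delta_N>0.
\]
So $dH-Z$ is big. For some $j\geq1$, a section of $j(dH-Z)$ gives a non-zero polynomial $\Phi$ of degree at most $jd$ which is integral over $I_N^j$, see \cite[\S9.6.A]{L}. If its equation of integral dependence has degree $r$, then $\Phi^{2r}\in I_N^{jr}$. We take $\Phi^{4r}$ and $q=2jr$.
\end{proof}

Let $\mathfrak p_N$ be the prime ideal of all $F\in\Qb[x,y,z]$ such that $F(\bp_{k_N})=0$ for almost all $k$. The next lemma is our zero estimate.

\begin{lemma}\label{l:zero}
Either $\mathfrak p_N=0$ for all $N$, or each $\mathfrak p_N$ is generated by an irreducible polynomial $F_N$ with $\deg F_N\gg\ell_N^{-1}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $K_N$ be the fraction field of $\Qb[x,y,z]/\mathfrak p_N$. The maps $f_{N,N+1}$ give inclusions $K_N\subset K_{N+1}$. By \eqref{e:pow}, and since the traces tend to infinity, $[K_{N+1}:K_N]\le D_{N+1}/D_N\le c$.

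For $F\notin\mathfrak p_N$ put
\[
\nu(F)=-\lim_\UU\frac{\log|F(\bp_{k_N})|}{\mu_\infty E_k}.
\]
This is finite by Liouville's inequality, because $F(\bp_{k_N})$ lies in a fixed number field and has logarithmic height $O(E_k)$. So $\nu$ defines compatible valuations on the fields $K_N$, trivial on $\Qb$. By Corollary~\ref{c:real}, the elements $x,y$ of $K_N$ have values $-\ell_N,-\ell_N'$, which are linearly independent over $\bQ$. In particular the subfield $K'=\Qb(x,y)$ of $K_0$ has transcendence degree $2$ and value group $\Lambda_0$.

If $K_0$ has transcendence degree $3$, then all $\mathfrak p_N$ are zero. Otherwise $K_0/K'$ is finite, and each $\mathfrak p_N$ is principal, say $\mathfrak p_N=(F_N)$. Comparing value groups gives $[K_N:K']\ge[\Lambda_N:\Lambda_0]=D_N$. Therefore
\begin{equation}\label{e:nosplit}
[K_{N+1}:K_N]=D_{N+1}/D_N\qquad\text{for all large }N.
\end{equation}
Note also that $F_N\notin\Qb[\kappa]$ for $N\ge1$, by \eqref{e:inf}.

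\emph{Step 2.} For a polynomial $F$, consider its restriction to pairs of diagonal matrices,
\[
F^\flat=F\big(X+X^{-1},\,Y+Y^{-1},\,XY+(XY)^{-1}\big).
\]
It vanishes if and only if $\kappa$ divides $F$. At level $N$ we identify $X^aY^b$ with $a\ell_N+b\ell_N'$, so that $F^\flat$ lies in the group algebra $\Qb[\Lambda_N]$. Composition with $f_{M,N}$ then corresponds to the inclusion $\Qb[\Lambda_M]\subset\Qb[\Lambda_N]$.

We claim that, for fixed $M$ and fixed $F\notin\Qb[\kappa]$,
\begin{equation}\label{e:degF}
\deg(F\circ f_{M,N})\gg\ell_N^{-1}.
\end{equation}
If $F^\flat$ is not constant, its support contains a fixed non-zero real number. This number equals $a\ell_N+b\ell_N'$ with $|a|,|b|\le\deg(F\circ f_{M,N})$, and \eqref{e:degF} follows. If $F^\flat$ is a constant $a$, then $F=a+\kappa G$ with $G\notin\Qb[\kappa]$. Since $\deg(F\circ f_{M,N})\ge\deg(G\circ f_{M,N})$, we conclude by induction on $\deg F$.

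\emph{Step 3.} We show that $F_N\circ f_{N,N+1}$ is irreducible for large $N$. By Lemma~\ref{l:moves}, the exceptional planes of $f_{N,N+1}$ have the form $y=a$. Suppose that $y-a$ divides $F_N\circ f_{N,N+1}$. Then it divides $F_1\circ f_{1,N+1}$. So $Y+Y^{-1}-a$ divides $F_1^\flat$ in $\Qb[\Lambda_{N+1}]$. We have $F_1^\flat\ne0$, as $F_1$ is irreducible and not in $\Qb[\kappa]$. Hence two distinct elements of the support of $F_1^\flat$ differ by an integer multiple of $\ell_{N+1}'$. This places $\ell_{N+1}'\in D_{N+1}^{-1}\Lambda_0$ on one of finitely many fixed $\bQ$-lines. Then $\ell_{N+1}'\gg1/D_{N+1}$, which contradicts \eqref{e:pisot} for large $N$.

Thus, for large $N$, no component of the divisor of $F_N\circ f_{N,N+1}$ is exceptional. Each of them is therefore reduced and dominates the surface $F_N=0$, and the sum of their degrees over this surface is at most $D_{N+1}/D_N$. By \eqref{e:nosplit}, the component $F_{N+1}=0$ is the only one.

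So there is $M\geq 1$ such that $F_N$ is proportional to $F_M\circ f_{M,N}$ for all $N\ge M$. Now \eqref{e:degF} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cont}]
Let $d$ be the least integer larger than $\sqrt{6\Delta_N}$. By Lemma~\ref{l:deg} and \eqref{e:pisot}, $d\ell_N\to0$ as $N\to\infty$. Fix a large $N$, and let $\Phi\in I_N^q$ be given by Lemma~\ref{l:aux}.

If $\mathfrak p_N=0$, put $\Psi=\Phi$. Otherwise let $F_N^j$ be the exact power of $F_N$ dividing $\Phi$. By Lemma~\ref{l:zero} we have $j\ll qd\ell_N$, so $j\le q/2$. Let $\Psi$ be the $j$-th derivative of $\Phi$ with respect to a variable which occurs in $F_N$. In both cases
\[
\Psi\in I_N^{q/2},\qquad\Psi\notin\mathfrak p_N,\qquad\deg\Psi\le2qd.
\]

Enlarge $K$ so that the first relation holds over $K$. For almost all $k$ the number $\Psi(\bp_{k_N})$ is non-zero, while $Q(\bp_{k_N})=\Tr(w_k)^2-4$ and $R(\bp_{k_N})=\kappa_k$. The last two numbers are quadratic forms in $U(w_k)$, so \eqref{e:small} gives
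\[
\sum\nolimits'\log|\Psi(\bp_{k_N})|_v\le-qg_k+o(E_k).
\]
The other places contribute at most $CqdE_{k_N}+o(E_k)$, with $C$ independent of $N$. The product formula yields $\lim_\UU g_k/E_k\le Cd\ell_N$. It remains to let $N$ tend to infinity.
\end{proof}

\section{Applications to Diophantine approximation}\label{s:app}

In \S\ref{s:sim} and \S\ref{s:alg} the function $\psi$ is tame and $\xi\in\Pal(\psi)$. Since $\delta\le\sigma/(1+\sigma)$, we get from \eqref{e:lim} and \eqref{e:ineq}
\begin{equation}\label{e:basic}
\delta n_{i+1}\lesssim e_i\lesssim(1-\delta)n_i,\qquad n_{i+1}\lesssim(2-\delta)n_i,\qquad\delta\le2-\gamma.
\end{equation}
As $\bz_i\cdot\by_{i+1}=0$, we also have
\begin{equation}\label{e:z}
\log\big(|\bz_i\cdot\Xi|/\norm{\bz_i}\big)\lesssim-(2-\delta)n_{i+1}.
\end{equation}
The letter $\ee$ denotes an arbitrary number in $(0,1/100)$.

\subsection{Simultaneous approximation}\label{s:sim}

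\begin{lemma}\label{l:plane}
Suppose that $\bx\in\bZ^3\setminus\{0\}$ satisfies $L(\bx)<L_i^{1+\ee}$ and $\log\norm\bx\le(1+3\ee)n_{i+1}$, with $i$ large. Then $\bz_i\cdot\bx=0$ and $\log\norm\bx\gtrsim e_i+(1-\delta)n_i$.
\end{lemma}

\begin{proof}
We have $|\bz_i\cdot\bx|\ll\norm{\bz_i}L(\bx)+\norm\bx|\bz_i\cdot\Xi|$. By \eqref{e:basic}, \eqref{e:z} and $e_i<n_{i+1}/2$, the logarithms of the two terms are $\lesssim-\ee(1-\delta)n_i$ and $\lesssim(3\ee+\delta-1/2)n_{i+1}$. So the integer $\bz_i\cdot\bx$ vanishes.

Since $L(\bx)<L_i$, the point $\bx$ is not a multiple of $\by_i$. Hence $\bx\wedge\by_i$ is a non-zero multiple of $\bz_i$, and $\norm{\bz_i}\ll\norm\bx L_i+\norm{\by_i}L(\bx)$. By Theorem~\ref{t:cont} and $e_i\gtrsim\delta n_i$, the last term is $o(\norm{\bz_i})$. The lower bound follows.
\end{proof}

\begin{proposition}\label{p:sim}
The assertions of Theorem~\ref{t:main} on $\lambda_2$ and $\hl_{\min}$ hold, and $\hl_2(\xi)$ is at most the value stated there.
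\end{proposition}

\begin{proof}
Let $\log X=(1-\ee)(e_i+(1-\delta)n_i)$. By Lemma~\ref{l:plane}, every non-zero integer point of norm at most $X$ has $L(\bx)\ge L_i^{1+\ee}$. Letting $\ee\to0$ and using \eqref{e:lim}, we find
\[
\hl_2(\xi)\le\liminf\frac{(1-\delta)n_i}{e_i+(1-\delta)n_i}=\frac{(1-\delta)(1+\sigma)}{1+(1-\delta)(1+\sigma)}.
\]

The points $\by_i$ show that $\lambda_2(\xi)\ge1-\delta$. Let $\bx$ be a large primitive point, different from all $\pm\by_j$, with $L(\bx)\le\norm\bx^{-(1-\delta)(1-\ee)}$. Choose $i$ with $L_{i+1}^{1+\ee}\le L(\bx)<L_i^{1+\ee}$. Lemma~\ref{l:plane} applies, so $\bx\wedge\by_{i+1}$ is a non-zero multiple of $\bz_i$. Thus $\norm{\bz_i}\ll\norm{\by_{i+1}}L(\bx)+\norm\bx L_{i+1}$, and
\[
-\log L(\bx)\lesssim n_i\qquad\text{or}\qquad\log\norm\bx\gtrsim e_i+(1-\delta)n_{i+1}.
\]
In the first case we use the lower bound of Lemma~\ref{l:plane}, and in the second the inequality $L(\bx)\ge L_{i+1}^{1+\ee}$. We get
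\begin{equation}\label{e:other}
\frac{-\log L(\bx)}{\log\norm\bx}\le\max\Big(\frac1{1-\delta+\theta},\ \frac{(1+\ee)(1-\delta)}{1-\delta+\theta/(1+\theta)}\Big)+o(1).
\end{equation}
Since $\delta\le\theta/(1+\theta)$, this gives the upper bound for $\lambda_2(\xi)$.

The condition $\delta\le h(\theta)$ means that $(1-\delta)(1-\delta+\theta)\ge1$, so it implies $\lambda_2(\xi)=1-\delta$. Suppose that $\delta<h(\theta)$. As $h(\theta)<\theta/(1+\theta)$, the maximum in \eqref{e:other} is less than $1-\delta$ for small $\ee$. So, for $\mu$ slightly less than $1-\delta$, the large primitive solutions of $L(\bx)\le\norm\bx^{-\mu}$ are exactly the $\pm\by_i$. Hence $\hl_{(\mu)}=\liminf(1-\delta)n_i/n_{i+1}$, and \eqref{e:lim} gives $\hl_{\min}(\xi)$.
\end{proof}

\subsection{Approximation by algebraic numbers of degree at most $2$}\label{s:alg}

\begin{lemma}\label{l:root}
Fix $\eta>0$. Let $P\in\bZ^3\setminus\{0\}$ satisfy $P\cdot\by_i=0$ and $|P(\xi)|\le\norm P\exp(-(2-\delta+\eta)n_i)$. Then $P$ has a root $\zeta$ with $H(\zeta)\ll\norm P$ and
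\[
\log\big(H(\zeta)|\xi-\zeta|\big)\lesssim\log|P(\xi)|.
\]
This applies in particular to $P=\bz_i$.
\end{lemma}

\begin{proof}
By \eqref{e:taylor} and Corollary~\ref{c:real}, $|P''|\le\exp(o(n_i))|P'(\xi)|+o(\norm P)$. Since $\norm P\asymp\max(|P(\xi)|,|P'(\xi)|,|P''|)$, we get $\log|P'(\xi)|\gtrsim\log\norm P$. The root closest to $\xi$ satisfies $|\xi-\zeta|\le2|P(\xi)/P'(\xi)|$. The last assertion follows from \eqref{e:z}.
\end{proof}

\begin{proposition}\label{p:unif}
We have $\ho_2^*(\xi)\ge1+(1-\delta)(1+\sigma)$.
\end{proposition}

\begin{proof}
Given a large $X$, choose $i$ with $\norm{\bz_{i-1}}\le X<\norm{\bz_i}$. We first find a primitive $P$ with
\begin{equation}\label{e:mink}
P\cdot\by_i=0,\qquad\norm P\le X,\qquad|P(\xi)|\ll L_i/X.
\end{equation}
The integer points of the plane $\by_i^\perp$ form a lattice of covolume $\asymp\norm{\by_i}$. On this plane the linear form $P\mapsto P(\xi)$ has norm $\ll L_i/\norm{\by_i}$. Let $C$ be a large constant. If $X^2\le C\norm{\by_i}$, we take $P=\bz_{i-1}$. Otherwise we apply Minkowski's theorem to a centred rectangle with a side of length $X$ along the kernel of the form, and another side of length $\asymp\norm{\by_i}/X$.

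If $P=\pm\bz_{i-1}$, then Lemma~\ref{l:root} applies to $P$. If not, $P\wedge\bz_{i-1}$ is a non-zero multiple of $\by_i$, so $\log\norm P\gtrsim n_i-e_{i-1}=n_{i-1}$. Then \eqref{e:mink} gives
\[
\log\big(|P(\xi)|/\norm P\big)\lesssim-(1-\delta)n_i-2n_{i-1}=-(2-\delta)n_i-n_{\psi(i-1)},
\]
and Lemma~\ref{l:root} applies again. In both cases we obtain $\zeta$ with $H(\zeta)\ll X$ and
\[
\log\big(H(\zeta)|\xi-\zeta|\big)\lesssim-\log X-(1-\delta)n_i.
\]
Since $\log X\lesssim e_i$, the result follows from \eqref{e:lim}.
\end{proof}

\begin{proposition}\label{p:ord}
We have $\omega_2(\xi)=\omega_2^*(\xi)=(2-\delta)\rho-1$.
\end{proposition}

\begin{proof}
Let $i=t_k$ and $\bz=\hy_{i-1}\wedge\hy_i$. By \eqref{e:U}, \eqref{e:gram} and \eqref{e:dk},
\[
\log\norm\bz\approx\mu_\infty E_{k-1}\quad\text{and}\quad\log|\bz\cdot\hy_{i+1}|\approx\mu_\infty d_k\gtrsim0.
\]
The term $\norm\bz L(\hy_{i+1})$ is exponentially small in $n_i$, so $|\bz\cdot\Xi|\asymp|\bz\cdot\hy_{i+1}|/\norm{\hy_{i+1}}$. As $\bz$ is proportional to $\bz_{i-1}$, we get
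\begin{equation}\label{e:exact}
\log\big(|\bz_{i-1}\cdot\Xi|/\norm{\bz_{i-1}}\big)\approx-\mu_\infty(n_{i+1}+E_{k-1}-d_k).
\end{equation}
By Theorem~\ref{t:cont}, it follows that
\[
\limsup_{j\to\infty}\frac{-\log|\bz_j\cdot\Xi|}{\log\norm{\bz_j}}=(2-\delta)\rho-1.
\]
Lemma~\ref{l:root} then gives $\omega_2^*(\xi)\ge(2-\delta)\rho-1$.

Now let $P$ be a large primitive polynomial, different from all $\pm\bz_j$. Choose $i$ with
\[
(1-\delta-\ee)n_{i-1}<\log\norm P\le(1-\delta-\ee)n_i.
\]
Then $\norm PL_i$ and $\norm PL_{i+1}$ tend to $0$. If $P\cdot\by_i\ne0$, we get $-\log|P(\xi)|\lesssim n_i$. If $P\cdot\by_i=0$, then $P\cdot\by_{i+1}\ne0$ and
\[
(P\cdot\by_{i+1})\by_i=P\wedge(\by_i\wedge\by_{i+1}).
\]
So $P\cdot\by_{i+1}$ is divisible by the content of $\by_i\wedge\by_{i+1}$, whose logarithm is $\approx\delta n_i$. This gives $-\log|P(\xi)|\lesssim n_{i+1}-\delta n_i$. In both cases, \eqref{e:basic} yields
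\[
-\log|P(\xi)|\lesssim2(1-\delta)n_i\lesssim2(1-\delta)(2-\delta)n_{i-1}.
\]
Hence $\omega_2(\xi)\le\max\big((2-\delta)\rho-1,\,2(2-\delta)\big)$.

Since $2-\delta\ge\gamma$, it remains to check that $\rho\ge2+1/\gamma=\gamma^2$. Comparing \eqref{e:z} with \eqref{e:exact} gives $\rho\ge\limsup n_{i+1}/e_i$. If $\psi(i)=i-1$, then $n_{i+1}=n_{i-1}+2e_i\ge3e_i$. If this happens only finitely often, then tameness forces $\psi(i)=i-2$ for large $i$, and $n_{i+1}/e_i\to\gamma^2$.
\end{proof}

\subsection{Construction of examples}\label{s:ex}
As in Roy's construction \cite{R2}, we use positive matrices whose determinants are powers of $2$. Let $\psi\in\FF$, and suppose that $k$ is a large index with $\psi(i)\ge t_{k-1}$ for all $i>t_k$. For integers $r\ge0$ and $b\ge1$, put
\[
M_b=\begin{pmatrix}1+2^rb^2&2^rb\\2^rb&2^r\end{pmatrix},\qquad A=M_b,\qquad B=M_{b+1}.
\]
Define $\by_i=B^{i-t_k}$ for $t_{k-1}\le i\le t_k$, then $\by_{t_k+1}=A$, and $\by_{i+1}=\by_i\by_{\psi(i)}^{-1}\by_i$ for $i>t_k$.

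All these matrices are symmetric. By the first identity in \eqref{e:u}, each $\by_{i+1}\by_i^{-1}$ is a positive word in $A$ and $B$. So, for $i>t_k$, the matrix $\by_i$ is a product of $n_i$ such factors, where $n_{i+1}=2n_i-n_{\psi(i)}$. It has determinant $2^{rn_i}$. Its first entry is the largest, and is odd if $r\ge1$. Thus $(\by_i)$ is a $\psi$-sequence. Moreover
\[
(1+2^rb^2)^{n_i}\le\norm{\by_i}\le(10\cdot2^rb^2)^{n_i}.
\]
It follows that $\delta<1$, that $\delta=0$ if $r=0$, and that the values of $\delta$ are dense in $[0,1]$ as $r$ and $b$ vary. By Corollary~\ref{c:real}, the sequence converges projectively to a point $\Xi=(1,\xi,\xi^2)$, and $L_i\to0$.

The matrices $A$ and $B$ do not commute. So $\by_{t-1},\by_t,\by_{t+1}$ are linearly independent for $t=t_k$. \emph{If they are independent for all $t=t_j$ with $j\ge k$, then $\xi$ is neither rational nor quadratic.} Indeed, if $P\ne0$ is an integer point with $P(\xi)=0$, then $|P\cdot\by_i|\ll L_i\to0$. This would put all late $\by_i$ in one plane.

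\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Sturmian functions are tame by definition, and Proposition~\ref{p:tame} covers the case $\sigma>1/4$. Define $\delta$ by \eqref{e:delta}. The assertions on the exponents follow from Propositions~\ref{p:sim}, \ref{p:unif} and~\ref{p:ord}, together with \eqref{e:class}. The formula for $\ho_2$ shows that $\delta$ does not depend on the chosen $\psi$-sequence.

For the density, apply \S\ref{s:ex} with a large regular $k$. The matrices $w_j$ have positive entries and determinant $1$, so their traces are at least $2$. By \eqref{e:gram} and \eqref{e:kappa}, we have $\kappa_j\ne0$ for all $j\ge k$. So the resulting number lies in $\Pal(\psi)$ whenever $\delta\le\sigma/(1+\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:beta}]
\emph{First part.} Suppose that $\beta_0(\xi)<9/5$, and take $\psi$ and $(\by_i)$ from Theorem~\ref{t:F}(a). The sequence converges projectively to $\Xi$, and $|\det\by_i|=\norm{\by_i}^{o(1)}$. We check the growth condition of Definition~\ref{d:pal}.

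We have $\log|\alpha_i|\sim\log\norm{\by_i}$, $\alpha_i'\to0$ and $\alpha_i\alpha_i''\to1$. Also $f_i=\log|\alpha_{i+1}/\alpha_i|$ tends to infinity. The identities \eqref{e:u} and \eqref{e:tr} then give $\alpha_{i+1}\sim\alpha_i^2/\alpha_{\psi(i)}$. So $f_i\ge f_{i-1}+\dots+f_{\psi(i)}-1$. By \eqref{e:e} and induction, for $j$ large and all $i\ge j$,
\[
\frac{f_i}{e_i}\ge\frac{\min(f_{j-c},\dots,f_{j-1})}{e_j}-\sum_{l=j}^{i}\frac1{e_l}.
\]
The sum is $O(1/e_j)$. Fixing $j$ large enough, we get $f_i\gg e_i$, hence $\log\norm{\by_i}\gg n_i$.

Thus $\xi\in\Pal(\psi)$, with $\delta=0$. By \eqref{e:delta} and \eqref{e:lim}, $\beta_0(\xi)=(2+\sigma)/(1+\sigma)$. So $\sigma>1/4$, and Theorem~\ref{t:main} gives $\hl_2(\xi)=\hl_{\min}(\xi)=1/\beta_0(\xi)$.

\medskip
\emph{Second part.} Let $a$ run through the squares $25,36,49,\dots$. Put $\psi(i)=i-2$, except for the values in the following table.
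\[
\begin{array}{c|cccccc}
i&a-2&a-1&a&a+1&a+2&a+3\\\hline
\psi(i)&a-3&a-2&a-4&a-1&a-2&a
\end{array}
\]
The $t_k$ are the indices other than the $a-2$ and $a-1$, and one checks directly that $\psi\in\FF$. Apply \S\ref{s:ex} with $r=0$ and $b=1$, choosing $t_k$ midway between two consecutive values of $a$. We obtain matrices $\by_i=\hy_i\in\SL(\bZ)$ and a real number $\xi$. After rescaling $(n_i)$, we have $\log\norm{\by_i}\approx-\log L_i\approx n_i$.

We first check, by induction on $j\geq k$, the independence of $\by_{t-1},\by_t,\by_{t+1}$ at $t=t_j$. By \eqref{e:u}, the plane $V_i=\langle\by_i,\by_{i+1}\rangle$ equals $\langle\by_i,\by_{\psi(i)}\rangle$. So we need $\by_{\psi(t)}\notin V_{t-1}$. If $\psi(t_j)=t_{j-1}-1$, this is the independence at $t_{j-1}$. The only other cases are $t=a+2$ and $t=a+3$. The plane $V=V_{a-1}$ contains the pairwise independent points $\by_{a-2},\by_{a-1},\by_a$, but not $\by_{a+1}$. Hence $V_{a+1}\cap V=\langle\by_{a-1}\rangle$, which contains neither $\by_{a-2}$ nor $\by_{a+2}$. It follows that $V_{a+2}\cap V=\langle\by_{a-2}\rangle$, which does not contain $\by_a$. This settles both cases. So $\xi$ is neither rational nor quadratic.

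Between consecutive values of $a$ there are longer and longer stretches on which $e_i=e_{i-1}+e_{i-2}$. Hence $n_{a-3}/e_{a-3}\to\gamma$ and $n_{a-4}/e_{a-3}\to1$. Put $N=3+\gamma$. The recurrence gives the following limits as $a\to\infty$.
\[
\begin{array}{c|ccccccc}
i&a-2&a-1&a&a+1&a+2&a+3&a+4\\\hline
\lim n_i/e_{a-3}&N-2&N-1&N&2N-1&3N-1&5N&9N
\end{array}
\]
For $i=a$, $a+2$ and $a+3$, the ratio $n_{i+1}/n_i$ therefore tends to
\[
\frac{2N-1}N=1.783\ldots,\qquad\frac{5N}{3N-1}=1.796\ldots\qquad\text{and}\qquad\frac95.
\]
For the other indices we have $\psi(i)\ge i-2$, so $n_{\psi(i)}>n_i/4$ and $n_{i+1}/n_i<7/4$. Thus $\sigma(\psi)=1/4$, and Theorem~\ref{t:F}(b) gives $\beta_0(\xi)=9/5$.

Finally, let $g=\Tr u_{a+1}$. By \eqref{e:u} we have $\by_{a+2}\equiv-\by_{a-1}$ modulo $g$. Hence, modulo $g$,
\begin{gather*}
\by_{a+3}=\by_{a+2}\by_{a-2}^{-1}\by_{a+2}\equiv\by_{a-1}\by_{a-2}^{-1}\by_{a-1}=\by_a,\\
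\by_{a+4}=\by_{a+3}\by_a^{-1}\by_{a+3}\equiv\by_{a+3}.
\end{gather*}
So $\bx=(\by_{a+4}-\by_{a+3})/g$ is a non-zero integer point. By Corollary~\ref{c:real} and the table, $\log g\sim e_{a+1}\sim n_a$. Therefore
\[
\log\norm\bx\sim8n_a\quad\text{and}\quad\log L(\bx)\le-(6+o(1))n_a.
\]

Now let $\norm{\by_i}\le X<\norm{\by_{i+1}}$. If $i=a+3$, use the point $\by_i$ when $X<\norm\bx$, and $\bx$ otherwise. The value of $L$ at this point is at most $X^{-5/8+o(1)}$ or $X^{-2/3+o(1)}$ respectively. For every other $i$, use $\by_i$, which satisfies $L_i\le X^{-(3N-1)/(5N)+o(1)}$. We conclude that
\[
\hl_2(\xi)\ge\frac{3N-1}{5N}=\frac{59+\sqrt5}{110}=0.5566\ldots>\frac59.\qedhere
\]
\end{proof}

\end{document}
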